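\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\F}{\mathbb F_q}
\DeclareMathOperator{\per}{per}

\title{Asymptotic Uniformity of Permanents in Odd Characteristic\\ by a Single Row Operation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A_n$ be a uniformly random $n\times n$ matrix over a finite field of odd order $q$. Sun, Yang, and Zeng proved that the total-variation distance between $\per(A_n)$ and a uniform element of the field is $O((\log n)/n)$, settling a conjecture of Ghasemi, Gross, and Kopparty. Khodabandeh and Shinkar later obtained exponential decay. We give a short elementary proof that this distance is at most
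\[
\frac1{q^2}\left(\frac89\right)^{n-2}
\]
for every odd $q$ and every $n$. This implies the theorem of Sun, Yang, and Zeng with its exact constants. The proof consists of one row operation and one induction, and it uses no characters.
\end{abstract}

\section{Introduction}\label{introduction}
The determinant and the permanent of $A=(a_{ij})\in\F^{n\times n}$ are the signed and unsigned sums
\[
\det(A)=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\prod_{i=1}^n a_{i,\sigma(i)}
\qquad\text{and}\qquad
\per(A)=\sum_{\sigma\in S_n}\prod_{i=1}^n a_{i,\sigma(i)}.
\]
Let $A_n$ be uniform in $\F^{n\times n}$. Gaussian elimination shows that $\det(A_n)=0$ with probability $1-\prod_{j=1}^n(1-q^{-j})$, whose limit as $n\to\infty$ exceeds $1/q$. For even $q$ the two polynomials coincide, so the permanent has the same bias toward zero.

For odd $q$, row operations no longer preserve the permanent, and its distribution is different. Budrevich and Guterman \cite{BG} showed that it has fewer zeros than the determinant when $n\geq3$. Kopparty \cite{Kopparty} asked for its zero probability over $\mathbb F_3$, and computations of Scheinerman \cite{Scheinerman} pointed to the limit $1/3$. Ghasemi, Gross, and Kopparty proposed the general statement, which we give in the form used by Hunter, Kwan, and Sauermann.

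\begin{conjecture}[see \cite{GGK,HKS}]\label{conjecture}
If $q$ is a fixed odd prime power and $x\in\F$, then $\Pr[\per(A_n)=x]\to1/q$ as $n\to\infty$.
\end{conjecture}

Hunter, Kwan, and Sauermann \cite{HKS} bounded the zero probability by $1/q+O(q^{-3})$ for $n\geq3$. Sun, Yang, and Zeng \cite{SYZ} proved the conjecture, with error $O((\log n)/n)$ uniformly in $q$. Khodabandeh and Shinkar \cite{KS} reduced the error to $O\bigl((q^{-1/2}+(2q)^{-1})^n\bigr)$. The purpose of this paper is to give a simpler proof. Write
\[
\Delta_n=\frac12\sum_{x\in\F}\left|\Pr[\per(A_n)=x]-\frac1q\right|
\]
for the total-variation distance from the uniform law.

\begin{theorem}\label{maintheorem}
For every odd prime power $q$ and every $n\geq1$,
\[
\Delta_n\leq\frac1{q^2}\left(\frac89\right)^{n-2}.
\]
\end{theorem}

\begin{corollary}\label{corollary}
For every odd prime power $q$ and all integers $n\geq1$ and $t\geq0$,
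\begin{equation}
\Delta_n\leq\frac{(q-1)(2q-1)}{q^3}\,\frac tn+\frac1{q^2}\left(1-\left(1-\frac1q\right)^3\right)^t.
\label{parameterbound}
\end{equation}
Moreover, $\Delta_n\leq4/(9n)$. In particular, Conjecture~\ref{conjecture} is true, and $\Delta_n\to0$ even if $q$ varies with $n$.
\end{corollary}

Inequality \eqref{parameterbound} is the main theorem of \cite{SYZ}, and the bound $4/(9n)$ implies \cite[Corollary~1.3]{SYZ}. For fixed $q$ and large $n$, the estimate in \cite{KS} is stronger than Theorem~\ref{maintheorem}.

Both earlier proofs study the probability that all maximal permanental minors of a rectangular matrix vanish, and both have two parts. The first part is a recurrence. In \cite{SYZ} it comes from a count of collisions in a quotient space, a point count on a quadric, and an annihilator computation. In \cite{KS} it comes from additive characters and a quadratic character sum, expressed through Gowers norms. The second part is a separate estimate for the terms that the recurrence leaves behind. This is a tail bound from \cite{HKS} in the first proof, and a conditional estimate for the permanental rank \cite[Lemmas~3.3 and~5.1]{KS} in the second.

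Here the recurrence is read off from one step of Gaussian elimination. Rows are written as linear forms in commuting variables of square zero. If the first row is $x_n+v$, we clear the last entry $y$ of the second row by subtracting $y(x_n-v)$. Since $(x_n+v)(x_n-v)=-v^2$, this changes the product of the two rows by $yv^2$. That error term imposes one more equation than ordinary elimination does, and the extra equation is the source of the decay. The resulting recurrence holds for all $2\leq m<n$, where $m$ is the number of rows, and its additive term is just $q^{-n}$, the probability of a zero row. It can therefore be run down to $m\leq1$, and no second part is needed.

The proof is self-contained, but several of its ideas come from earlier work. The reduction to rectangular matrices appears in \cite{GGK,HKS}. From \cite{SYZ} we take the square-zero algebra (see also \cite{FM}), the use of a recurrence in two parameters, and the quadratic map in Lemma~\ref{squarelemma}. Lemma~\ref{restrictionlemma} is the linear case of the monotonicity of analytic rank under restriction \cite{Lovett}. The closest argument is that of Khodabandeh and Shinkar, who also set most entries of one line to zero and then gain from a quadratic term. For $m=n-1$, our recurrence relates the same three probabilities as their Lemma~3.2, with different coefficients. They remark, without giving details, that this lemma suffices for exponential decay \cite[Remark~3.4]{KS}. Finally, our extra equation is a special case of the cubic relation that Xie \cite[Lemma~2.1]{Xie} used to compute dimensions of permanental varieties.

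\medskip
Section~\ref{algebraicsection} sets up the notation and records two elementary facts. The recurrence is proved in Section~\ref{eliminationsection} and solved in Section~\ref{inductionsection}.

\section{Algebraic encoding and elementary estimates}\label{algebraicsection}
Throughout, $q$ is an odd prime power and $\theta=1-1/q$. The commutative algebra
\[
R_n=\F[x_1,\ldots,x_n]/(x_1^2,\ldots,x_n^2)
\]
has as a basis the monomials $x_S=\prod_{j\in S}x_j$ with $S\subseteq\{1,\ldots,n\}$. We regard $R_{n-1}$ as a subalgebra of $R_n$. Let $V_n$ be the span of $x_1,\ldots,x_n$, and identify the $i$th row of an $m\times n$ matrix $M=(a_{ij})$ with $L_i=\sum_ja_{ij}x_j\in V_n$. When the rows are multiplied out, only the terms that use $m$ distinct columns survive. Hence
\begin{equation}
L_1\cdots L_m=\sum_{|S|=m}\per(M_S)\,x_S,
\label{encoding}
\end{equation}
where $M_S$ consists of the columns indexed by $S$. For $0\leq m<n$ and independent uniform $L_1,\ldots,L_m\in V_n$, put
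\[
p_{m,n}=\Pr[L_1\cdots L_m=0].
\]
In particular, $p_{0,n}=0$ and $p_{1,n}=q^{-n}$.

The first lemma allows us to erase the last entry of a random row.

\begin{lemma}\label{restrictionlemma}
Fix $F\in R_n$. If $L$ is uniform in $V_n$ and $L'$ is uniform in $V_{n-1}$, then $\Pr[LF=0]\leq\Pr[L'F=0]$.
\end{lemma}

\begin{proof}
A linear map of rank $r$ vanishes at a uniform vector with probability $q^{-r}$, and restricting the map $L\mapsto LF$ to $V_{n-1}$ cannot increase its rank.
\end{proof}

The second lemma is where odd characteristic enters.

\begin{lemma}\label{squarelemma}
Let $G\in R_n$ be nonzero and homogeneous of degree at most $n-2$. If $v$ is uniform in $V_n$, then $\Pr[v^2G\neq0]\geq\theta^2$.
\end{lemma}

\begin{proof}
Take a monomial occurring in $G$ and two distinct variables $x_i,x_j$ that it omits. Then $2x_ix_jG\neq0$, because $q$ is odd. Write $v=\alpha x_i+\beta x_j+w$, where $w$ involves neither variable, and fix $w$. We have
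\[
v^2G=\alpha\cdot2x_i(\beta x_j+w)G+(\beta x_j+w)^2G.
\]
The coefficient of $\alpha$ vanishes for at most one $\beta$. For every other $\beta$, the whole expression vanishes for at most one $\alpha$. So $v^2G\neq0$ for at least $(q-1)^2$ of the $q^2$ pairs $(\alpha,\beta)$.
\end{proof}

\section{Row elimination and dimension reduction}\label{eliminationsection}
One elimination step removes a column together with either one row or two.

\begin{lemma}\label{recurrencelemma}
For $2\leq m<n$,
\begin{equation}
p_{m,n}\leq q^{-n}+(1-\theta^4)\,p_{m-1,n-1}+\theta^4\,p_{m-2,n-1}.
\label{recurrence}
\end{equation}
\end{lemma}

\begin{proof}
First fix $v\in V_{n-1}$ and consider the product $(x_n+v)L_2\cdots L_m$. Replace $L_3,\ldots,L_m$, one at a time, by independent uniform elements of $V_{n-1}$. By Lemma~\ref{restrictionlemma}, applied conditionally on the other factors, no replacement decreases the probability that the product vanishes. Let $G\in R_{n-1}$ be the product of the $m-2$ new forms, with $G=1$ if $m=2$.

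Since $V_n=V_{n-1}\oplus\F(x_n-v)$, we can write $L_2=u+y(x_n-v)$, where $u\in V_{n-1}$ and $y\in\F$ are uniform and $u,y,G$ are independent. Then
\[
(x_n+v)L_2G=(x_n+v)\,uG-yv^2G.
\]
The coefficient of $x_n$ on the right is $uG$. So this element is zero exactly when $uG=0$ and $yv^2G=0$, and we obtain
\begin{equation}
\Pr[(x_n+v)L_2\cdots L_m=0]\leq\Pr[uG=0\text{ and }yv^2G=0].
\label{elimination}
\end{equation}
The joint law of $u,y,G$ does not depend on $v$. By definition, $\Pr[uG=0]=p_{m-1,n-1}$ and $\Pr[G=0]=p_{m-2,n-1}$.

Now expose $L_1$, which is zero with probability $q^{-n}$. Any nonzero value of $L_1$ takes the form $x_n+v$ after we rescale it and permute the variables, and this does not change the law of the other rows. By \eqref{elimination}, the conditional probability that $L_1\cdots L_m=0$ is then at most $p_{m-1,n-1}$.

We can do better when the coefficient of $x_n$ in $L_1$ is nonzero, which happens with probability $\theta$. Given this event, no permutation is needed and $v$ is uniform in $V_{n-1}$. Since $G$ has degree $m-2\leq(n-1)-2$, Lemma~\ref{squarelemma} gives $\Pr[yv^2G\neq0\mid u,G]\geq\theta^3$ whenever $G\neq0$. The average over $v$ of the right side of \eqref{elimination} is therefore at most
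\[
\Pr[uG=0]-\theta^3\Pr[uG=0,\ G\neq0]
=p_{m-1,n-1}-\theta^3(p_{m-1,n-1}-p_{m-2,n-1}).
\]
Combining the cases gives
\[
p_{m,n}\leq q^{-n}+(1-\theta)\,p_{m-1,n-1}
+\theta\left[p_{m-1,n-1}-\theta^3(p_{m-1,n-1}-p_{m-2,n-1})\right],
\]
which is \eqref{recurrence}.
\end{proof}

\section{Induction and completion of the proof}\label{inductionsection}
Adding $q^{-n}/(q-1)$ to $p_{m,n}$ absorbs the additive term in \eqref{recurrence}.

\begin{proposition}\label{proposition}
Let $\lambda=8/9$. For $0\leq m<n$,
\begin{equation}
p_{m,n}+\frac{q^{-n}}{q-1}\leq\frac{q^{m-n}}{q-1}\,\lambda^{m-1}.
\label{rectangular}
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $m$. The cases $m=0$ and $m=1$ follow from $p_{0,n}=0$ and $p_{1,n}=q^{-n}$. Denote the left side of \eqref{rectangular} by $P_{m,n}$. For $m\geq2$, Lemma~\ref{recurrencelemma} and the induction hypothesis give
\[
P_{m,n}\leq(1-\theta^4)P_{m-1,n-1}+\theta^4P_{m-2,n-1}
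\leq\frac{q^{m-n}}{q-1}\,\lambda^{m-3}\left[\lambda-\theta^4\left(\lambda-\frac1q\right)\right].
\]
As $q\geq3$, the bracket is at most $\frac89-\frac{16}{81}\cdot\frac59=\frac{568}{729}<\frac{576}{729}=\lambda^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
Given the first $n-1$ rows of $A_n$, the permanent is a linear function of the last row, whose coefficients are the maximal permanental minors of those rows. By \eqref{encoding}, this function is identically zero with probability $p_{n-1,n}$. Otherwise its value is uniform on $\F$. A point mass has total-variation distance $\theta$ from the uniform law, so Proposition~\ref{proposition} yields
\[
\Delta_n=\theta\,p_{n-1,n}\leq\frac{q-1}{q}\cdot\frac{q^{-1}}{q-1}\,\lambda^{n-2}=\frac{\lambda^{n-2}}{q^2}.\qedhere
\]
\end{proof}

It remains to compare constants.

\begin{proof}[Proof of Corollary~\ref{corollary}]
We have $\Delta_1=0$, so let $n\geq2$. The ratio of consecutive terms of the sequence $n(8/9)^{n-2}$ is $8(n+1)/(9n)$. The sequence is therefore largest at $n=8$ and $n=9$, where it equals $8^7/9^6<4$. Theorem~\ref{maintheorem} now gives
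\begin{equation}
q^2\Delta_n\leq\min\{1,4/n\},
\label{simplebound}
\end{equation}
and in particular $\Delta_n\leq4/(9n)$.

Inequality \eqref{parameterbound} says that $q^2\Delta_n\leq ct/n+(1-\theta^3)^t$, where $c=2q-3+1/q$. This is immediate from \eqref{simplebound} if $t=0$ or $ct\geq4$. The only other case is $q=3$ and $t=1$, and there
\[
\min\left\{1,\frac4n\right\}\leq\frac56\cdot\frac4n+\frac16<\frac{10}{3n}+\frac{19}{27}=\frac cn+(1-\theta^3).\qedhere
\]
\end{proof}

\section*{Declaration on the Use of AI}
The proof and the text of this paper were produced by an AI system. The ideas taken from earlier work are identified in Section~\ref{introduction}.

\end{document}
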